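\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{The classification of exceptional surgeries on two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exceptional Dehn surgeries on hyperbolic two-bridge links with two components.
They occur on five explicit families of links, and we give a necessary and sufficient condition on the slopes.
This decides every candidate in the list of Ichihara, Jong and Masai, and supplies infinitely many surgeries missing from that list.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

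Let $L$ be a link in $S^3$ with exterior $E(L)$.
A \emph{Dehn surgery} on some components of $L$ fills the corresponding boundary tori of $E(L)$ with solid tori.
It is determined by a slope in $\Q\cup\{\infty\}$ on each of these components.
If $L$ is hyperbolic, then so is the resulting manifold, provided that finitely many slopes are avoided on each component \cite{Th}.
A surgery on a hyperbolic link whose result is not hyperbolic is called \emph{exceptional}.

Brittenham and Wu \cite{BW} classified the exceptional surgeries on two-bridge knots, and Wu \cite[Problem 1.7]{WuS} asked for their classification on two-bridge links with two components.
In this paper we give that classification.

We write $L_{[a_1,\dots,a_k]}$ for the boundary of a linear plumbing of bands with $a_1,\dots,a_k$ right-handed half twists.
It is the two-bridge link associated with the continued fraction
\[
[a_1,\dots,a_k]=1/(a_1-1/(a_2-\cdots-1/a_k)).
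\]
From now on $L=K_1\cup K_2$ is a hyperbolic two-bridge link, and $L(\gamma_1,\gamma_2)$ is the result of surgery along $\gamma_1$ and $\gamma_2$.
Each $K_i$ is unknotted, so the slope $\infty$ yields only solid tori and lens spaces.
We therefore assume $\gamma_i\in\Q$.
Two surgeries are \emph{equivalent} if a homeomorphism of $S^3$ carries one to the other.
In particular, we may interchange $\gamma_1$ and $\gamma_2$, reverse the continued fraction, or change the signs of all its entries and of both slopes.
As in \cite{IJM}, an exceptional surgery $(\gamma_1,\gamma_2)$ is \emph{complete} if neither $\gamma_i$ alone is exceptional.

Our main theorem is as follows. In it, $s$ is the number given in Table~\ref{tab}, and $x_i=\gamma_i-s$.

\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic two-bridge link with two components.
\begin{enumerate}
\item The surgery on one component along $\gamma_1$ is exceptional if and only if, up to equivalence, $L$ appears in Table~\ref{tab} and $x_1$ is one of its single slopes.
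\item $L(\gamma_1,\gamma_2)$ is not hyperbolic if and only if, up to equivalence, $L$ appears in Table~\ref{tab} and one of the following holds:
\begin{itemize}
\item $(x_1,x_2)$ is one of its pairs;
\item $x_1$ is one of its single slopes, and $x_2\notin\Z$ if $L$ is of type {\rm C}.
\end{itemize}
\end{enumerate}
Hence the complete exceptional surgeries are exactly the pairs in Table~\ref{tab} which contain no single slope.
\end{theorem}

\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|l|}
\hline
Type & Link & $s$ & Single & Pairs\\
\hline
A & $L_{[a,c]}$; $a,c$ odd, $|a|,|c|\ge3$ & $\frac{a+c}2$ & $0,\pm1$ & $(2,-2)$, $(\frac12,-\frac12)$\\
 & \quad also, if $a=-5$ & & & $(2,-3)$\\
 & \quad also, if $a=-3$ & & $2$ & $(3,3)$, $(-2,\frac32)$\\
 & \quad also, if $a=c=-3$ & & $3$ & $(-2,\frac53)$, $(4,4)$, $(4,5)$,\\
 & & & & $(4,6)$, $(4,7)$, $(5,5)$\\
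\hline
B & $L_{[2,b,-2]}$; $b\ge3$ & $0$ & $0$ & $x_1,x_2\in\Z$, $1\le x_1x_2\le4$\\
 & \quad also, if $b=3$ & & & $(-i,-j)$, $i+j\le8$; $(-1,-8)$\\
\hline
C & $L_{[2,b,2l]}$; $b\ge3$, $|l|\ge2$ & $l$ & $0$ & $(1,1)$, $(-1,-1)$\\
 & \quad also, if $b=3$ & & & $(-i,-j)$, $i+j\le6$\\
\hline
D & $L_{[2m,b,2l]}$; $b\ge2$, $|m|,|l|\ge2$ & $m+l$ & $0$ & \\
 & \quad also, if $b=2$ & & & $(-i,-j)$, $i+j\le4$\\
\hline
E & $L_{[a,b,c]}$; $a,c$ odd, $b$ even, & $\frac{a+b+c}2$ & & $(0,0)$, $(1,-1)$, $(2,-2)$\\
 & \quad $|a|,|c|\ge3$, $|b|\ge4$ & & & \\
\hline
\end{tabular}
\medskip
\caption{The exceptional surgeries, in the coordinates $x_i=\gamma_i-s$. Here $i$ and $j$ are positive integers.}\label{tab}
\end{table}

The closest earlier result is that of Ichihara, Jong and Masai \cite{IJM}.
Using branched surfaces and a computer search, they produced a list of candidates for the complete exceptional surgeries, and left open which of them occur.
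Theorem~\ref{thm:main} answers this, and also shows that their list has to be enlarged.
For example, let $b\ge5$ be odd.
Then $1$-surgery on a component of $L_{[2,b,-2]}$ gives a hyperbolic twist knot exterior, while $L_{[2,b,-2]}(1,1)$ is not hyperbolic.
This complete exceptional surgery is equivalent to no entry of their tables.
Surgeries on one component were listed by Ichihara \cite{Ic}.
That list omits the single slope of type C, which gives the exterior of a composite knot in a lens space.
(Both comparisons refer to the arXiv versions.)
We use neither list.
The reducible surgeries were found by Goda, Hayashi and Song \cite{GHS}, and the L-space surgeries by Santoro and Zhou \cite{SZ}.

Our main tool is an inequality between the Euler characteristic of an essential surface and the rotational holonomy of an angle structure.
It holds in all finite covers, so it treats toroidal and Seifert fibered surgeries together.
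It combines Walsh's spinning theorem \cite{Wa} with the Gauss--Bonnet method of Casson and Lackenby \cite{La}; compare \cite{FG,GHHR}.
The angle structures are modeled on the channels of Delman \cite{De}, as used in \cite{Wu,IJM}.
For type A, and for the smallest value of $b$ in types B--D, we also use the known exceptional fillings of five small chain links \cite{MP,MPR,Ma}.
The last two of these references are computer-assisted; we make no other use of a computer.

The paper is organized as follows.
In Section~\ref{sec:constraints} we prove the inequality and deduce that only links of types A--E have exceptional surgeries.
In Section~\ref{sec:slopes} we determine the slopes.
The calculations for the small chain links are in the Appendix.

\section{Constraints from angle structures}\label{sec:constraints}

All $3$-manifolds are orientable, and angles are measured in units of $\pi$.
The goal of this section is the following.

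\begin{theorem}\label{thm:types}
If some $L(\gamma_1,\gamma_2)$ is not hyperbolic, then $L$ or its mirror image is of one of the types {\rm A--E}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:types}}\label{subsec:proof}
We first deduce the theorem from two lemmas and a proposition, which are proved in the next two subsections.

Let $X$ be a cusped hyperbolic $3$-manifold.
A \emph{length system} $\ell$ on $X$ consists of a seminorm on the real first homology of each boundary torus, such that
\begin{equation}\label{eq:length}
\sum_{c\subset\partial F}\ell(c)\le-2\chi(F)
\end{equation}
for every two-sided essential surface $F$ in every finite cover of $X$.
Here $\ell(c)$ is evaluated on the image of $c$ in $\partial X$.
We name a seminorm by its value on the slope $p/q$, where $q\ge0$; examples are $2q$ and $|p+2q|$.

\begin{lemma}\label{lem:fill}
Let $M$ be obtained from $X$ by filling some cusps along slopes of length at least $2$ in a length system.
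\begin{enumerate}
\item $M$ is irreducible and $\partial$-irreducible, and the boundary curves of an essential annulus in $M$ have length $0$.
\item Let $M^\circ$ be obtained from $M$ by undoing some fillings whose slopes have length greater than $2$.
If $M^\circ$ is hyperbolic, then $M$ is hyperbolic or is closed with finite fundamental group.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:twist}
Let $X$ have three cusps and a length system $(2q,2q,\ell_3)$.
Let $\sigma_a$ be slopes on the third cusp, indexed by the integers of one parity, such that $\ell_3(\sigma_a)=|a|$ and $\sigma_{a+2}-\sigma_a$ is a fixed slope.
Let $N$ be obtained by filling the first two cusps along slopes in $\Q$.
If $N(\sigma_a)$ is atoroidal for infinitely many $a$, then either $N$ is hyperbolic, or $N$ is Seifert fibered over the disk with two singular fibers and the fiber slope has length $0$.
\end{lemma}

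A continued fraction $\rho=[a_1,\dots,a_k]$ for $L$ corresponds to a path
\[
v_0=1/0,\quad v_1=0/1,\quad\dots,\quad v_{k+1}=\rho
\]
in the Farey graph.
The entry $a_i$ is the signed number of triangles between the two edges of the path at $v_i$, and we call it the \emph{twist} at $v_i$.
Each vertex has a \emph{class}, $o/e$, $e/o$ or $o/o$, given by the parities of its numerator and denominator.
Both ends of the path have class $o/e$, and $v_{i-1}$ and $v_{i+1}$ have the same class exactly when $a_i$ is even.
For $\epsilon=\pm1$ and $b\ge1$ we have
\begin{equation}\label{eq:cf}
[\dots,x,\epsilon b,y,\dots]=[\dots,x-\epsilon,\underbrace{-2\epsilon,\dots,-2\epsilon}_{b-1},y-\epsilon,\dots].
\end{equation}
The same replacement at either end, with the missing neighbor omitted, preserves the link.
By \cite{BHS}, an expansion is a shortest one if and only if all $|a_i|\ge2$ and it contains no string $\pm(2,2)$ or $\pm(2,3,\dots,3,2)$.
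It is the unique shortest one if all $|a_i|\ge3$.

Wu \cite[Theorem 5.1]{Wu} proved that if $L$ has no expansion of length at most two, then every $L(\gamma_1,\gamma_2)$ contains an essential lamination, and so has infinite fundamental group.
This applies to types B--E and to the longer expansions below.
We use it without further mention to exclude the finite case of Lemma~\ref{lem:fill}.

A \emph{route} for $L$ is a sequence of directed Farey edges, the first starting at $1/0$ and the last ending at $\rho$, in which each step is one of the following.
\begin{itemize}
\item[(T)] From $(v\to w)$ to $(w\to v')$, with twist $\pm2$ at $w$.
\item[(J)] From $(v\to w)$ to $(d\to v')$, where $vwd$ and $v'wd$ are distinct Farey triangles.
This step is a \emph{channel}, and its class is the common class of $v$ and $v'$.
\item[(Z)] From $(v\to w)$ to $(w\to v')$, with any twist at $w$.
In this step we \emph{drill} $w$, that is, we remove the curve of slope $w$ on the bridge sphere.
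\end{itemize}
The first and last steps must not be channels.
A drilled curve has slopes $\sigma_a$, as in Lemma~\ref{lem:twist}, whose fillings replace the twist at that step by any integer $a$ of the same parity.

A larger twist can also be passed without drilling.
If $h_0,\dots,h_a$ are consecutive neighbors of $w$ and $a\ge3$, we use
\[
(h_0\to w),\ (h_1\to h_2),\ (h_2\to h_3),\ \dots,\ (h_{a-2}\to h_{a-1}),\ (w\to h_a).
\]
At the start of a route we replace the first of these edges by $(h_0\to h_1)$, and we act symmetrically at the end.
This gives the following rule.
\begin{itemize}
\item[$(*)$] An undrilled vertex $v_i$ with $|a_i|\ge3$ provides a channel of the class of $v_{i-1}$ if $i>1$, and a channel of the class of $v_{i+1}$ if $i<k$.
\end{itemize}

\begin{proposition}\label{prop:route}
Suppose that a route has $n$ channels of class $e/o$ and $n'$ channels of class $o/o$.
Let $X$ be the exterior of $L$ and the drilled curves, and assume that $X$ is hyperbolic.
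If $|\alpha|\le n$ and $|\beta|\le n'$, then $X$ has a length system which equals $|\alpha+\beta|\,q$ on $K_1$ and $|\alpha-\beta|\,q$ on $K_2$, and in which each slope $\sigma_a$ has length $|a|$.
\end{proposition}

In all our applications $X$ is $E(L)$ or the exterior of an augmented alternating link, so it is hyperbolic \cite{Ad}.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
If a shortest expansion for $L$ has length two, then $L$ is of type A.
Suppose that it has length three.
Since $L$ has two components, the expansion is $[2m,b,2l]$, or it is $[a,b,c]$ with $a,c$ odd and $b$ even.
The latter is of type E if $|b|\ge4$, and \eqref{eq:cf} turns it into the former if $|b|=2$.
In the former we may assume $b\ge2$ after taking the mirror image.
We get type D if $|m|,|l|\ge2$.
Otherwise we get type B or C, since $[-2,b,2l]$ and $[2,b+1,2l]$ define the same link.

Now let $L$ have no expansion of length at most three.
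We show that every $L(\gamma_1,\gamma_2)$ is hyperbolic.
This holds whenever a route without drilling has three channels of class $e/o$, or three of class $o/o$.
Indeed, $E(L)$ then has the length system $(3q,3q)$, and Lemma~\ref{lem:fill} applies with $M^\circ=E(L)$.

We use the combinatorial part of \cite{IJM}, namely Proposition 2.3 and Lemmas 2.4 and 2.5 there.
It shows that, up to equivalence, either there is an allowable path to $\rho$ with three channels of class $o/o$, or $\rho$ is one of
\begin{align*}
&[2m+1,2n,-2\epsilon,2l-1] &&(m\ge1,\ n\ne0,\ l\ne0,1),\\
&[2m+1,2n-1,-2\epsilon,2l] &&(m\ge1,\ n\ne0,1,\ l\ne0),
\end{align*}
where $\epsilon$ is the sign of $l$.
An allowable path consists of Farey edges and steps (J), with twist of absolute value at least $2$ at every vertex.
By $(*)$ it gives a route, which settles the first case.

In the second case, \eqref{eq:cf} gives $\rho=[a,b,c,d]$ with $a,d$ odd, $|a|,|d|\ge3$, $b\ne0$ even, and $c=\pm2$.
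Here $v_1,v_3$ have class $e/o$ and $v_2,v_4$ have class $o/o$.
If $|b|\ge4$, then $v_2$ and $v_4$ provide three channels of class $e/o$.
If $b=c$, then \eqref{eq:cf} shortens the expansion to length three.
Up to mirror image, only $[a,-2,2,d]$ remains.

Consider the family $[a,-2,c,d]=[a+1,2,c+1,d]$ with $c$ even.
If $|c|\ge4$, then $v_1$ and $v_3$ provide three channels of class $o/o$, so all surgeries are hyperbolic.
Now take the route which passes $v_1$ by $(*)$, takes the channel from $(v_1\to v_2)$ to the edge ending at $v_3$, drills $v_3$, and passes $v_4$ by $(*)$.
It has two channels of class $e/o$, and its twist at $v_3$ is $c+1$.
The manifold $N$ of Lemma~\ref{lem:twist} has infinitely many hyperbolic fillings, so it is hyperbolic.
For $c=2$ the filling slope has length $3$, and Lemma~\ref{lem:fill} completes the proof.
\end{proof}

\subsection{Rotational holonomy}\label{subsec:hol}
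A \emph{semi-angle structure} on an ideal triangulation assigns nonnegative angles to the pairs of opposite edges of each tetrahedron.
The three angles of a tetrahedron must have sum $1$, and the angles around an edge must have sum $2$.
The \emph{holonomy} $h(c)$ of an essential simple curve $c$ on a cusp torus is its total turning.
For a normal curve it is the signed sum of the angles cut off.
For an edge path it is the sum of the numbers $1-\theta$, where $\theta$ runs over the angles on its left.
It extends to a homomorphism on the first homology of each cusp \cite{FG}.

\begin{proposition}\label{prop:hol}
Let $X$ be hyperbolic, with an ideal triangulation whose edges have valence at least three.
For every semi-angle structure, $|h|$ is a length system.
\end{proposition}

\begin{proof}
The structure lifts to finite covers, and both sides of \eqref{eq:length} are multiplicative under covers.
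So we may assume that $F$ is connected and lies in $X$, that $X$ has at least two cusps, and that $F$ is not a semi-fiber.

Suppose that $F$ is not a fiber.
A triangulation with a semi-angle structure has essential edges \cite{HRST}.
By Walsh's theorem, $F$ can then be made spun-normal, with a prescribed direction of spinning at each cusp \cite[Theorem 1.6 and Section 3, Step 1]{Wa}.
Truncate each end of $F$ along an edge path beyond all quadrilaterals.
A normal triangle has angle sum $1$, and a normal quadrilateral has angle sum at most $2$.
The Gauss--Bonnet formula gives
\[
2\chi(F)\le\sum_c h(c),
\]
where each truncating curve $c$ is oriented so that, on the cusp torus, the compact part lies to its left.
Reversing the direction of spinning at a cusp reverses all these orientations there.
We may therefore arrange that $h(c)\le0$ for every $c$, and \eqref{eq:length} follows.

Suppose that $F$ is a fiber.
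Since $b_1(X)\ge2$, a positive multiple of $[F]$ is a sum of non-fibered integral classes in the boundary of its fibered cone, and the Thurston norm is additive on this sum \cite{ThN}.
Represent these classes by norm-minimizing essential surfaces with non-separating components.
No component is a fiber, because the other components would then be parallel to it.
So \eqref{eq:length} holds for each component.
The boundary curves of $F$ on each cusp are coherently oriented, so the triangle inequality gives \eqref{eq:length} for $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Let $\widehat F$ be an essential sphere, disk, annulus or torus in a finite cover of $M$.
Among such surfaces of the same kind, with the same boundary slopes, choose one meeting the lifted cores of the filling tori in the least number $n$ of points.
Its intersection $F$ with the corresponding cover of $X$ is essential.
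Since meridian disks lift, \eqref{eq:length} gives
\[
2n\le\sum_{c\subset\partial F}\ell(c)\le2n-2\chi(\widehat F).
\]
Hence $\widehat F$ is an annulus or a torus, its boundary has length $0$, and it misses every core whose filling slope has length greater than $2$.
This proves (1).

Suppose that $M$ is not hyperbolic, and is not closed with finite fundamental group.
By (1) and geometrization, some finite cover of $M$ contains an essential annulus or torus.
By the above, we obtain an essential annulus or torus in a finite cover of $M^\circ$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twist}]
The slope $\lambda=\sigma_{a+2}-\sigma_a$ has length $2$.
By Lemma~\ref{lem:fill}(1), $N$ is irreducible and $\partial$-irreducible, and has no essential annulus of slope $\lambda$.
An essential torus in $N$ would compress in infinitely many $N(\sigma_a)$.
By \cite[Theorem 2.0.1]{CGLS}, a torus which compresses in two fillings at distance greater than one cobounds a cable space with $\partial N$.
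The cabling slope would be at distance at most one from infinitely many $\sigma_a$, so it would be $\lambda$, a contradiction.
Thus $N$ is atoroidal.
If it is not hyperbolic, it is Seifert fibered over the disk with two singular fibers, and a vertical annulus shows that the fiber slope has length $0$.
\end{proof}

\subsection{Channels}\label{subsec:channels}
We now prove Proposition~\ref{prop:route}.
We use the layered triangulations of \cite{SW,Gu}, in which we may replace a layered solid torus by the cone on its boundary, as in \cite{GS}.

Identify the punctured bridge sphere with $S=(\R^2\setminus\Z^2)/\Gamma$, where $\Gamma$ is generated by the half-turns about the lattice points.
The punctures with even first coordinate lie on $K_1$.
Translation by $(0,1)$ induces a strong inversion of $L$, and translation by $(1,0)$ interchanges its components.
A Farey triangle determines an ideal triangulation of $S$ with two edges of each of its three slopes.
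Passing to an adjacent triangle inserts a \emph{layer} of two tetrahedra.
Each has a bottom edge of the old slope, a top edge of the new slope, and the four remaining edges of $S$ as its sides.

\begin{proof}[Proof of Proposition~\ref{prop:route}]
To a directed edge $(v\to w)$ we associate $S$, triangulated by a Farey triangle $vwd$, with dihedral angles
\[
2,\ 0,\ 1\quad\text{at the edges of slopes}\quad v,\ w,\ d,
\]
measured from below.
When the next step requires the other choice of $d$, we insert a layer with angle $1$ at its top and bottom edges.
The steps are realized as follows.

For (T), insert the layer replacing $v$ by $v'$, with angle $1$ at $w$ in both tetrahedra.
For (J), insert the same layer, with angles $(\frac12+t,\frac12-t)$ at $(w,d)$ in one tetrahedron and $(\frac12-t,\frac12+t)$ in the other, where $|t|\le\frac12$.
If the first step is (T) and leads to $(v\to w)$, we instead fold $S$ along its edges of slope $w$.
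This identifies the four other edges, whose angles from above have sum $0+0+1+1$.
The last step is symmetric.

For (Z), the edges of slopes $v$ and $w$ cut $S$ into two squares, which form an annulus bounded by the $w$-edges.
The same holds for $v'$ and $w$.
The two annuli form a torus, tiled by four squares, which surrounds the drilled curve.
In a first or last step there is only one annulus, and the trivial tangle identifies its boundary circles to give a torus tiled by two squares.
Cone the triangulated torus to the drilled cusp.
Fix a direction across the annuli.
In each square, give the first triangle the angle $1$ opposite its $w$-side, and the second triangle the angle $1$ opposite the diagonal.
Every vertex of the torus has angle sum $2$.
Each diagonal and each $w$-edge of the torus receives the dihedral angle $1$, and the other edges receive $0$.
Each $w$-edge of $X$ occurs twice on the torus, so it receives $2$.

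In every case the angles match those of the adjacent copies of $S$.
The Farey triangles are traversed without backtracking, and we obtain an ideal triangulation of $X$, with edges of valence at least three, carrying a semi-angle structure.

On a drilled cusp, crossing a square parallel to the $w$-edges contributes $\pm1$ to the holonomy, always with the same sign for the same direction.
Crossing it in the other direction contributes $0$.
The slope $\sigma_a$ is displaced by $a$ squares along the $w$-edges, so $|h(\sigma_a)|=|a|$.

The cusps of $K_1$ and $K_2$ are tiled by cross-sections of the layers and the cones, and the holonomy depends only on the angles of these polygons.
If all parameters $t$ vanish, these angles are invariant under the strong inversion.
It acts on the homology of both cusps as $-1$, so the holonomy vanishes.
The parameters do not affect the angles of the copies of $S$, so the meridians always have holonomy $0$.

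Orient the longitudes of $K_1$ and $K_2$ upward at the punctures $(0,0)$ and $(1,0)$, and hence downward at the other two.
In a channel, let the longitude cross at each puncture only the tetrahedron whose bottom edge ends there, cutting off the corner at $w$.
If the class is $e/o$ or $o/o$, each bottom edge joins $K_1$ to $K_2$.
So the two punctures of $K_i$ see different tetrahedra, and the channel contributes $\pm2t$.
The punctures $(0,0)$ and $(1,0)$ lie on the same bottom edge for class $e/o$, and on different ones for class $o/o$.
The contributions to the two longitudes are therefore $\pm(2t,2t)$ and $\pm(2t,-2t)$, respectively.
Choose the parameters so that the total is $(\alpha+\beta,\alpha-\beta)$, and apply Proposition~\ref{prop:hol}.
\end{proof}

\section{Determination of the exceptional slopes}\label{sec:slopes}

By Theorem~\ref{thm:types}, it remains to study the links in Table~\ref{tab}.

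\subsection{Chain links}\label{subsec:chain}
Arrange $n$ long thin unknots, called \emph{beads}, along the core of an unknotted solid torus $U$, each hooked to the next at a right angle.
Let $k\equiv n\pmod 2$ be the total number of right-handed quarter turns made within the beads.
The exterior $C_{n,k}$ of this chain link depends only on $n$ and $k$, and has dihedral symmetry \cite{NR}.
We list filling slopes in cyclic order and write a dot for an unfilled cusp.

Twisting along two opposite beads gives
\begin{equation}\label{eq:chain}
L_{[2m,b,2l]}(\gamma_1,\gamma_2)=C_{4,2b}(\gamma_1-m-l,\,-1/m,\,\gamma_2-m-l,\,-1/l).
\end{equation}
Blowing down a bead of slope $\epsilon=\pm1$ gives
\begin{equation}\label{eq:blow}
C_{n,k}(\dots,y,\epsilon,y',\dots)=C_{n-1,k+\epsilon}(\dots,y-\epsilon,y'-\epsilon,\dots).
\end{equation}
If the two neighbors are the same bead, both changes apply to it.
For $n=1$ we choose the longitude so that \eqref{eq:blow} holds.
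Repeated use of \eqref{eq:blow} gives, for an integer $x\ge2$,
\begin{equation}\label{eq:neg}
C_{n,k}(\dots,y,-x,y',\dots)=C_{n+x-2,\,k-x}(\dots,y+1,\underbrace{2,\dots,2}_{x-1},y'+1,\dots).
\end{equation}
A bead of slope $0$ is handled by sliding one neighbor over the other; see \cite{Ma}.
For $n\ge3$ this gives the following.
\begin{itemize}
\item[$(**)$] $C_{n,k}(\dots,y,0,y',\dots)$ is the union of $C_{n-2,k}(\dots,\cdot,\dots)$ and a Seifert fibered space over the disk, with two fibers whose orders are the denominators of $y$ and $y'$.
If $y\in\Z$, it equals $C_{n-2,k}(\dots,y+y',\dots)$.
\end{itemize}
By \eqref{eq:chain} and \eqref{eq:blow}, the surgeries of types B, C and D are, respectively,
\[
C_{2,2b}(x_1,x_2),\qquad C_{3,2b-1}(x_1,x_2,-1/l),\qquad C_{4,2b}(x_1,-1/m,x_2,-1/l).
\]

Suppose that each bead is unfilled or filled along an integer $x_i$.
Let $X$ be the resulting filling of the exterior of the chain in $U$, so that $X$ is the exterior of the \emph{axis} of the chain.
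A meridian disk of $U$ meeting a bead twice, tubed along half of that bead, is a once-punctured torus $T_0$.
The clasp between two such disks has exterior $T_0\times I$, in which the meridians of the two beads become curves $f_i$ and $f_{i+1}$ meeting once.
An integral filling acts as a Dehn twist about $f_i$.
Thus $X$ is a $T_0$-bundle, with the curves $f_i$ of the unfilled beads removed from fibers.

We also write $f_i$ for the arc in $T_0$ of the same slope.
It is the arc of the meridian disk which separates the two punctures, so its endpoints turn with the bead.
Orient $f_{i+1}$ a right-handed quarter turn ahead of $f_i$.
Then
\[
f_{i-1}+f_{i+1}=x_if_i
\]
at a filled bead; the sign is determined by \eqref{eq:blow}, in which $\epsilon=1$ preserves $n+k$.
Following an endpoint of these arcs once around $U$, we make $n+k$ quarter turns relative to the meridian of the axis.

When all beads are filled, the next proposition also follows from \cite{IK}.

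\begin{proposition}\label{prop:bundle}
Suppose that $n+k\ge6$, that each bead of $C_{n,k}$ is unfilled or filled along an integer at least $2$, and that not all beads are filled along $2$.
Then the resulting manifold is hyperbolic or is closed with finite fundamental group.
\end{proposition}

\begin{proof}
If all beads are filled, the monodromy is Anosov, so $X$ is hyperbolic.
Otherwise, cut $X$ along the fibers containing the removed curves.
Since all $x_i\ge2$, each piece is $T_0\times I$ with curves of different slopes removed from its two ends.
Such a piece is hyperbolic with totally geodesic thrice-punctured spheres as boundary, so $X$ is again hyperbolic.

Put $g_i=f_{i+1}-f_i$.
Triangulate the fiber between beads $i$ and $i+1$ by $f_i,f_{i+1},g_i$, with dihedral angles $2,0,0$ measured from below.
If bead $i$ is filled, put $h_j=jf_i-f_{i-1}$.
For $1\le j\le x_i-1$, attach a tetrahedron replacing $h_{j-1}$ by $h_{j+1}$.
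Give it the angle $1$ at $h_j$ if $j<x_i-1$, and at $f_i$ if $j=x_i-1$.
If bead $i$ is unfilled, the two adjacent fibers, cut along $f_i$, form a torus with four triangles, which we cone to the cusp.
Give the two lower triangles the angle $1$ opposite $g_{i-1}$, and the two upper triangles the angle $1$ opposite $f_i$.
In both cases the angles match those of the fibers, and we obtain a semi-angle structure on a triangulation with edges of valence at least three.

The boundary of a fiber has holonomy $2(-1+1+1)=2$, and half of it has turning $1$.
Now follow an endpoint of the arcs $f_i$, recording the mean direction of the two adjacent cusp edges of the fiber.
This direction is constant along bead $i$, since equal angles are added on the two sides of $f_i$.
In passing from $f_i$ to $f_{i+1}$ it turns by $\frac12(1-2)+\frac12(1-0)=0$.
So the meridian of the axis has holonomy $\pm(n+k)/2$.
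Its length is at least $3$, and Proposition~\ref{prop:hol} and Lemma~\ref{lem:fill} apply.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $x_1$ and $x_2$ be nonzero integers.
The following manifolds are hyperbolic, and they remain so if $x_1$ or $x_2$ is replaced by a dot.
\begin{enumerate}
\item $C_{4,k}(x_1,\cdot,x_2,\cdot)$, for $k\ge6$.
\item $C_{3,k}(x_1,x_2,\cdot)$, for $k\ge7$ and $(x_1,x_2)\ne\pm(1,1)$.
\item $C_{2,k}(x_1,\cdot)$, for $k\ge6$.
\end{enumerate}
Moreover, let $x_1x_2\notin[0,4]$.
Then $C_{2,k}(x_1,x_2)$ is hyperbolic if $k\ge8$, or if $k=6$ and some $x_i$ is positive.
\end{corollary}

\begin{proof}
Remove beads of slope $\pm1$ by \eqref{eq:blow}, and beads of slope at most $-2$ by \eqref{eq:neg}.
Removing a negative bead lowers $n+k$ by $2$, and removing a bead of slope $1$ preserves it.
In (1) and (3) only unfilled neighbors are affected.
In (2), a slope $\pm1$ reduces the manifold to the form in (3).
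Otherwise, removing a negative $x_1$ changes $x_2$ to an integer at least $3$ or at most $-1$, which we remove in turn if it is negative.
In each case we reach the situation of Proposition~\ref{prop:bundle}, with $n+k\ge6$.

Now consider $C_{2,k}(x_1,x_2)$.
If both slopes are positive, at most one blow-down is needed.
If the signs differ, removing the negative bead raises the other slope to at least $3$.
Let $x_2\le x_1<0$.
If $x_1=-1$, then $x_2\le-5$, and $C_{2,k}(-1,x_2)=C_{2,k-2}(1,x_2+4)$ has slopes of different signs.
If $x_1\le-2$, then $x_2\le-3$, and we remove first $x_1$ and then $x_2+2$.
Again Proposition~\ref{prop:bundle} applies.
\end{proof}

\subsection{Types B, C and D}\label{subsec:BCD}
For even $b\ge4$, the middle vertex of $[2m,b,2l]$ provides two channels of class $e/o$.
Take $m,l=\pm1$, or take $m=\pm1$ and drill $v_3$.
Proposition~\ref{prop:route} gives the length systems
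\[
(2q,2q)\ \text{ on }C_{2,k}\ (k\ge6),\qquad(2q,2q,2q)\ \text{ on }C_{3,k}\ (k\ge7).
\]
Drilling both $v_1$ and $v_3$, and rotating the chain, gives $(2q,0,2q,0)$ on $C_{4,k}$ for $k\ge4$.
In these systems a non-integral slope has length at least $4$.
So Lemma~\ref{lem:fill} allows us to leave such a bead unfilled when proving hyperbolicity.

\subsubsection*{Type {\rm B}}
The component $K_1$ bounds a twice-punctured disk.
Tubing it along $K_2$ shows that $C_{2,k}(0,x_2)$ contains a non-separating torus or a Klein bottle, so it is not hyperbolic.
If $x_1,x_2\in\Z$, the exterior of the axis is a $T_0$-bundle whose monodromy has trace $\pm(x_1x_2-2)$.
For $1\le x_1x_2\le4$ this bundle is a graph manifold, so the surgery is exceptional.
All other surgeries are hyperbolic by Corollary~\ref{cor:chain}, except possibly when $b=3$ and both slopes are negative integers.
That case is treated in the Appendix.

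\subsubsection*{Type {\rm C}}
Let $x_1=0$.
The manifold $C_{1,2b-1}$ is a twist knot exterior, and it is hyperbolic by Proposition~\ref{prop:bundle}.
If $x_2\notin\Z$, then $(**)$ shows that the surgery is toroidal.
If $x_2\in\Z$, we get a non-integral surgery on this twist knot, which is hyperbolic by \cite{BW}.

If $(x_1,x_2)=\pm(1,1)$, a blow-down gives a two-bead chain with a slope $0$, so the surgery is exceptional.
For $b\ge4$, all other surgeries are hyperbolic by Corollary~\ref{cor:chain}(2).
The case $b=3$ is treated in the Appendix.

\subsubsection*{Type {\rm D}}
Let $x_1=0$.
By $(**)$, the manifold is the union of $W=C_{2,2b}(x_2,\cdot)$ and a Seifert fibered space with incompressible boundary.
If $\partial W$ is incompressible, the manifold is toroidal.
Otherwise, since the meridional filling of $W$ is a lens space, $W$ is a solid torus or the connected sum of a solid torus and a lens space.
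In either case the surgery is exceptional.

Let $x_1x_2\ne0$ and $b\ge3$.
By Corollary~\ref{cor:chain}(1), $C_{4,2b}(x_1,\cdot,x_2,\cdot)$ is hyperbolic.
Hence the surgery is hyperbolic when $|m|$ and $|l|$ are large.

There is a route which drills only $v_1$, with twist $2m$, and has two channels of class $e/o$.
For even $b$ it is given by $(*)$.
For odd $b$, let $e_0=v_1,e_1,\dots,e_b=v_3$ be consecutive neighbors of $v_2$.
Take the channel from $(v_1\to v_2)$ to $(e_1\to e_2)$, and continue by steps (T) to $(e_{b-1}\to e_b)$.
By \eqref{eq:cf}, the remaining twist at $v_3$ is $2l-1$.
Since $|2l-1|\ge3$, it provides a second channel, of the class $e/o$ of $e_{b-1}$.

Lemmas~\ref{lem:twist} and~\ref{lem:fill} now show that the surgery is hyperbolic for all $|m|\ge2$ when $|l|$ is large.
Exchanging the roles of the two ends, we obtain the same for all $|m|,|l|\ge2$.
The case $b=2$ is treated in the Appendix.

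\subsection{Type E}\label{subsec:E}
Here $v_1,v_3$ have class $e/o$ and $v_2$ has class $o/o$.
By $(*)$ there are two channels of each class.
So $E(L)$ has the length systems $(4q,0)$ and $(\frac52q,\frac32q)$, and those obtained by interchanging the components.
The second shows that a surgery with a non-integral slope is hyperbolic.
From now on $x_1,x_2\in\Z$.

For $i=1,2,3$, let $J_i$ be the curve of slope $v_i$.
If we drill only $v_i$, then two channels of the class of $v_i$ remain, so Lemmas~\ref{lem:fill} and~\ref{lem:twist} apply to the exterior of $L\cup J_i$.
The curve $J_i$ bounds a disk meeting each component of $L$ once.
Hence twisting along it changes $\gamma_1$, $\gamma_2$ and $s$ by the same amount, and preserves $(x_1,x_2)$.

We recall the following case of the theorem of Floyd and Hatcher \cite[Theorem 3.1]{FH}; see also \cite{HS}.
Let $F\subset E(L)$ be a two-sided essential surface whose boundary meets a meridian of each component in the same number $n>0$ of points.
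Then $F$ is one of the surfaces of Hatcher and Thurston \cite{HT} for some expansion $[a_1,\dots,a_k]$ of $\rho$.
It has $n$ sheets running along the plumbed bands.
At the $i$th plumbing square, $n_i$ sheets use that square, and the others use the complementary square of the bridge sphere.
In particular $\chi(F)=n(1-k)$.

For the expansion $[a,b,c]$ and $n=1$, each band contributes half its twist to both boundary slopes, and each square contributes $\pm(1,-1)$.
By linearity, the boundary slopes for any $n$ satisfy
\begin{equation}\label{eq:slopes}
(x_1,x_2)=(j,-j),\qquad j=\Bigl(\frac{2n_1}n-1\Bigr)+\Bigl(\frac{2n_2}n-1\Bigr).
\end{equation}

\begin{lemma}\label{lem:Eyes}
The surgeries with $(x_1,x_2)=(j,-j)$, $j\in\{0,\pm1,\pm2\}$, are exceptional.
\end{lemma}

\begin{proof}
For $j=0,\pm2$, a surface with $n=1$ caps off to a Klein bottle.
For $j=1$, take $n=2$, $n_1=1$ and $n_2=2$; the case $j=-1$ is symmetric.

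Let $V$ be the solid torus complementary to the first band, with core $J_1$.
The two sheets use different squares at the first plumbing.
So $V$ lies on the same side of $F$ as the region between the sheets over the other two bands.
This side is the union of $V$ and an $I$-bundle over a surface of Euler characteristic $-2$.
They are glued along an annulus which follows the boundary of the first band, and therefore winds $|a|$ times around $V$.
The base of the $I$-bundle has two further boundary circles, on $K_1$ and $K_2$.
The surgery caps them off, so the base becomes a M\"obius band.
Thus the surgered manifold $M$ contains a Seifert fibered space $Y$ over the disk, with singular fibers of orders $2$ and $|a|$, and $J_1\subset Y$.

If $M$ were hyperbolic, $\partial Y$ would compress away from $Y$.
Then $M$ would have a Dehn filling of $Y$ as a connected summand.
This summand would be $S^3$, so $Y$ would lie in a ball.
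But $M\setminus J_1$ is irreducible by Lemma~\ref{lem:fill}(1), a contradiction.
\end{proof}

\begin{lemma}\label{lem:Eno}
All other surgeries on links of type {\rm E} are hyperbolic.
\end{lemma}

\begin{proof}
Fix another pair $(x_1,x_2)\in\Z^2$, and let $M_{a,b,c}$ be the surgered manifold.
An incompressible torus in it gives an essential punctured torus $F\subset E(L)$.
The length systems $(4q,0)$ and $(0,4q)$ show that $F$ has the same number $n$ of boundary curves on each component.
Then $n(k-1)=-\chi(F)=2n$, so $k=3$.
The expansion is the unique shortest one, $[a,b,c]$, and \eqref{eq:slopes} contradicts the choice of $(x_1,x_2)$.
So all the manifolds $M_{a,b,c}$ of type E are atoroidal.

Suppose that one of them is not hyperbolic.
By Lemmas~\ref{lem:fill} and~\ref{lem:twist}, the exterior of each $J_i$ in it is Seifert fibered over the disk with two singular fibers, and the fiber slope has length $0$.
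This slope is at distance $|a|$, $|b|/2$ or $|c|$ from the filling slope, for $i=1,2,3$ respectively.
Changing one parameter therefore gives another Seifert fibered manifold, to which the same argument applies.
Hence every $M_{a,b,c}$ of type E fibers over $S^2$ with three singular fibers.
Such a fibration is unique, so the orders of these fibers include $|a|$, $|b|/2$ and $|c|$.

Choose an odd prime $u>|x_1|+|x_2|$, and let $a$, $b/2$ and $c$ be distinct positive multiples of $u$.
Then $H_1(M_{a,b,c};\Z/u)$ has rank two.
On the other hand, $s$ and the linking number $\pm(a-b+c)/2$ of $L$ are divisible by $u$.
So the linking matrix of the surgery is $\operatorname{diag}(x_1,x_2)$ modulo $u$.
It follows that $x_1=x_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Theorem~\ref{thm:types}, Subsections~\ref{subsec:BCD} and~\ref{subsec:E}, and the Appendix.
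A manifold with one torus boundary component is hyperbolic if and only if only finitely many of its fillings are not hyperbolic.
So (1) follows from (2).
\end{proof}

\appendix
\section{Calculations for small chain links}\label{sec:app}

Put $N=C_{3,3}$ and $Q(\omega_1,\dots,\omega_4)=C_{4,2}(\omega_1-1,\dots,\omega_4-1)$.
We use the following results, in which fillings may be partial.
Part (a) is due to Martelli and Petronio \cite{MP}.
Parts (b) and (c) are due to Martelli, Petronio and Roukema \cite{MPR}, and part (d) to Martelli \cite{Ma}, who also tabulates (b) and (c).
In the notation of \cite{Ma}, $C_{4,2}$ and $C_{5,1}$ are the mirror images of $M_4$ and $M_5$, while $C_{3,5}=N_3$ and $C_{4,4}=N_4$.

\begin{theorem}[\cite{MP,MPR,Ma}]\label{thm:small}
\leavevmode
\begin{enumerate}
\item[(a)] A filling of $N$ is not hyperbolic if and only if, up to order, it contains one of the slopes $\infty,0,-1,-2,-3$, one of the pairs $(1,1)$, $(-4,-\frac12)$, $(-\frac32,-\frac52)$, or one of the triples
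\begin{gather*}
(1,2,2),\ (1,2,3),\ (1,2,4),\ (1,2,5),\ (1,3,3),\ (2,2,2),\\
(-4,-\tfrac13,1),\ (-5,-5,-\tfrac12),\ (-4,-4,-\tfrac23),\ (-4,-\tfrac32,-\tfrac32),\\
(-\tfrac83,-\tfrac32,-\tfrac32),\ (-\tfrac52,-\tfrac52,-\tfrac43),\ (-\tfrac52,-\tfrac53,-\tfrac53),\ (-\tfrac73,-\tfrac73,-\tfrac32).
\end{gather*}
\item[(b)] We have $Q(\omega_1,\omega_2,\omega_3,\omega_4)\cong Q(-\omega_1,1/\omega_2,-\omega_3,1/\omega_4)$.
This manifold is not hyperbolic if some $\omega_i$ lies in $\{\infty,0,\pm1\}$.
Otherwise it is hyperbolic, unless some $\omega_i$ lies in $\{\pm2,\pm\frac12\}$ or all four lie in $\{\pm3,\pm\frac13\}$.
\item[(c)] A filling of $C_{5,1}$ containing none of $\infty,0,\pm1,-2,-\frac12$ is hyperbolic, unless an isometry carries it to $(2,2,2,2,2)$ or $(2,\frac12,-3,-3,\frac12)$.
In that case all five slopes lie in $\{2,\frac12,-3,-\frac13,-\frac32,-\frac23\}$, and the first homology has order $4$ or is infinite.
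\item[(d)] A filling of $C_{3,5}$ or $C_{4,4}$ containing none of $\infty,0,\pm1,-2,-3$ is hyperbolic, unless all beads are filled along $2$.
\end{enumerate}
\end{theorem}

From (b), its rotation, and \eqref{eq:blow}, we obtain
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(2,\eta,\omega,\eta')&\cong N(\eta-2,\ \omega-1,\ \eta'-2),\\
Q(-2,\eta,\omega,\eta')&\cong N(1/\eta-2,\ -\omega-1,\ 1/\eta'-2),\\
Q(\tfrac12,\eta,\omega,\eta')&\cong N(-\eta-2,\ 1/\omega-1,\ -\eta'-2),\\
Q(-\tfrac12,\eta,\omega,\eta')&\cong N(-1/\eta-2,\ -1/\omega-1,\ -1/\eta'-2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\eta\in[\frac32,\frac52]\setminus\{2\}$, and let $\eta'$ lie in the same set or equal $3$.
Then $Q(\omega,\eta,3,\eta')$ is hyperbolic if and only if $\omega\notin\{\infty,0,\pm1\}$.
\end{lemma}

\begin{proof}
By (b) we need only consider $\omega=2,-2,\frac12,-\frac12$.
The middle entries in \eqref{eq:Q} are then $2,-4,-\frac23,-\frac43$.
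The first entries lie, respectively, in
\[
[-\tfrac12,\tfrac12]\setminus\{0\},\quad[-\tfrac85,-\tfrac43]\setminus\{-\tfrac32\},\quad[-\tfrac92,-\tfrac72]\setminus\{-4\},\quad[-\tfrac83,-\tfrac{12}5]\setminus\{-\tfrac52\}.
\]
The last entries lie in the same sets, or equal $1,-\frac53,-5,-\frac73$, respectively.
All these fillings are hyperbolic by (a).
\end{proof}

\subsection*{Type A}
Since $L_{[a,c]}=L_{[a+1,1,c+1]}$, \eqref{eq:chain} shows that the surgered manifold is
\[
Q(x_1,\eta,x_2,\eta'),\qquad\eta=\frac{a-1}{a+1},\quad\eta'=\frac{c-1}{c+1}.
\]
The slopes $x_i=0,\pm1$ are exceptional by (b).

If $a=-3$, the manifold is $N(x_1-2,\ -2/(c+1),\ x_2-2)$.
The entries of (a) which do not involve the middle slope give the single slopes $0,\pm1,2$ and the pairs $(3,3)$, $(-2,\frac32)$, $(\frac12,-\frac12)$.
The middle slope occurs in (a) only if it is $1$, $-\frac12$ or $-\frac13$, that is, if $c=-3$, $3$ or $5$.
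For $c=-3$ we obtain the last row of type A.
For $c=3$ we obtain the single slope $-2$ and the pair $(-3,-3)$, and for $c=5$ the pair $(-2,3)$.
These are mirror images of entries of Table~\ref{tab}.
The case $a=3$ is the mirror image of the case $a=-3$.

Now let $|a|,|c|\ge5$, so that $\eta,\eta'\in[\frac23,\frac32]\setminus\{1\}$.
By (b) and equivalence, we need only consider $x_1=2$ and $x_1=\frac12$.
For $x_1=2$, the outer entries in \eqref{eq:Q} lie in $[-\frac43,-\frac12]\setminus\{-1\}$.
Apart from $x_2=0,\pm1$, part (a) gives exactly $x_2=-2$, and $x_2=-3$ when $a$ or $c$ is $-5$.
For $x_1=\frac12$, they lie in $[-\frac72,-\frac83]\setminus\{-3\}$, and we get exactly $x_2=-\frac12$.

\subsection*{Type B with $b=3$}
It remains to treat $C_{2,6}(-i,-j)$ for integers $1\le i\le j$.
For $i=1,2,3$, \eqref{eq:blow} and \eqref{eq:neg} give, respectively,
\[
N(1,2,5-j),\qquad N(1,3,3-j),\qquad N(2,2,2-j).
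\]
By (a), these are not hyperbolic exactly when $j\le8$, $j\le6$ and $j\le5$, respectively.
Also $C_{2,6}(-4,-4)=Q(3,3,3,-1)$ is not hyperbolic.
The remaining cases have $i\ge4$ and $j\ge5$.
They are hyperbolic by Lemma~\ref{lem:fill}, Corollary~\ref{cor:chain}(3) and the following lemma.

\begin{lemma}
$C_{2,6}$ has the length system $(|p|/2,|p|/2)$.
\end{lemma}

\begin{proof}
The manifold is the exterior of $L_{[2,4,2]}$.
Let $e_0=v_1,\dots,e_4=v_3$ be consecutive neighbors of $v_2$.
The triangulation of Subsection~\ref{subsec:channels} consists of three layers and two folds along $v_2$.
The $i$th layer has sides of slopes $v_2$ and $e_i$, and replaces $e_{i-1}$ by $e_{i+1}$.

Let $\varepsilon$ be the edge of slope $v_2$ with both ends on $K_1$, and fix one side of it.
Each layer has one tetrahedron on this side.
Give those of the first and third layers the angle $1$ at their top and bottom edges.
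Give the other four tetrahedra the angle $\frac12$ at all their side edges.
The top edge of the first special tetrahedron and the bottom edge of the second are different edges of slope $e_2$.
It follows that every edge has angle sum $2$.

Each fold identifies the two triangles adjacent to $\varepsilon$ to a single face.
These two faces form a pair of pants, bounded by the preferred longitude of $K_1$ and two meridians of $K_2$.
On the chosen side, its dihedral angles are $\frac12$ along $\varepsilon$ and $\frac32$ along each of its other two edges.
So the longitude has holonomy $2(1-\frac12)+2(1-\frac32)=0$, and the meridians have holonomy $\pm\frac12$.
Translation by $(1,0)$ preserves the structure and interchanges the components.
Now apply Proposition~\ref{prop:hol}.
\end{proof}

\subsection*{Type C with $b=3$}
The manifold is $C_{3,5}(x_1,x_2,y)$ with $y=-1/l$, so $0<|y|\le\frac12$.
We may assume $x_1x_2\ne0$.
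By (d) we may also assume that $x_1$ is $1$, $-1$, $-2$ or $-3$.
The manifold is then, respectively,
\[
C_{2,6}(x_2-1,y-1),\quad N(1,x_2+2,y+2),\quad N(2,x_2+1,y+1),\quad Q(x_2+2,y+2,3,3).
\]
By type B, the first is not hyperbolic exactly when $x_2=1$.
No positive non-integer occurs in (a).
Hence (a) and Lemma~\ref{lem:Q} show that the other three are not hyperbolic exactly when $x_2$ is a negative integer and $x_1+x_2\ge-6$.

\subsection*{Type D with $b=2$}
The manifold is $C_{4,4}(x_1,y_1,x_2,y_2)$ with $y_1=-1/m$ and $y_2=-1/l$.
We may assume $x_1x_2\ne0$ and, by (d), that $x_1\in\{-1,-2,-3,1\}$.

If $x_1=-1$, we get $N(y_1+1,x_2,y_2+1)$.
By (a), this is not hyperbolic exactly when $x_2\in\{-1,-2,-3\}$.

If $x_1=-2$, we get $Q(x_2+1,y_2+2,3,y_1+2)$.
By Lemma~\ref{lem:Q}, this is not hyperbolic exactly when $x_2\in\{-1,-2\}$.

If $x_1=-3$, we get $C_{5,1}(2,2,y_1+1,x_2,y_2+1)$.
By (c), this becomes hyperbolic if the filling along $x_2$ is undone.
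The slopes $x_2=-1,-2$ have been treated above.
For $x_2=1$ and $x_2=-\frac12$, consider the route for $[2m,2,2l]$ which drills $v_1$, takes one channel, and drills $v_3$ with twist $2l-1$.
After a rotation of the chain, it gives the length system $(2q,q,|p+2q|,q)$ on $C_{4,4}$.
Both values of $x_2$ have length $3$, so Lemma~\ref{lem:fill} shows that the manifold is hyperbolic.
Finally, the two special fillings in (c) would require $m=l=2$, with $x_2=p/q$ one of the six slopes listed there.
But then the first homology has order $|p-12q|\ge10$, so they do not occur.

If $x_1=1$, we get $C_{3,5}(y_1-1,x_2,y_2-1)$.
By (d) and the previous cases, only $x_2=1$ remains.
It gives $C_{2,6}(y_1-2,y_2-2)$, which is hyperbolic by type B.

\end{document}
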